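\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title{A short proof of Hall's open image theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 14K15}

\begin{abstract}
\noindent
Hall proved that a polarized abelian $g$-fold over a number field, with no
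extra endomorphisms and with a place of potential toric dimension one, has
mod-$\ell$ Galois group $\GSp_{2g}(\Z/\ell)$ for all but finitely many primes
$\ell$.  We give a short proof.  It replaces Raynaud's theorem on tame inertia
by a count of the zeros of one polynomial, and the classification of groups
generated by transvections by direct linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a polarized abelian variety of dimension $g$ over a number field
$K$, and assume $\End_{\Kbar}(A)=\Z$.  Given a prime $\ell$, write $A_\ell$ for
the group of $\ell$-torsion points and put $G_\ell=\Gal(K(A_\ell)/K)$.  If
$\ell$ does not divide the degree of the polarization, then the Weil pairing
places $G_\ell$ inside $\GSp_{2g}(\Z/\ell)$.  Serre proved that the two groups
coincide for almost all $\ell$, first when $g=1$ \cite{S1} and later when $g$ is
odd, 2 or 6 \cite{S3}.  Examples of Mumford \cite{M} show that this can fail
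for $g=4$.  Hall \cite[Theorem 1]{H} found that a condition at a single place is
enough in every dimension, and our aim is to give a simpler proof of his result.

\begin{theorem}[Hall]\label{thm}
Assume in addition that
\begin{itemize}
\item[(T)] over some finite extension $K'/K$, the N\'eron model of $A$ has a
closed fiber whose identity component is an extension of an abelian variety by
a one-dimensional torus.
\end{itemize}
Then $G_\ell\simeq\GSp_{2g}(\Z/\ell)$ for all but finitely many primes $\ell$.
\end{theorem}

Section~\ref{sec:proof} contains the whole argument apart from one local
statement, which says that a subspace of $A_\ell$ with few translates under an
inertia group is stable under it.  We prove that statement in
section~\ref{sec:rigid}.

Hypothesis (T) puts a transvection in $G_\ell$, and Faltings' theorem makes
$A_\ell$ irreducible.  The difficulty lies in two further steps.  The first is
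to show that such a group either contains $\Sp_{2g}(\Z/\ell)$ or permutes the
summands of an orthogonal decomposition.  Hall gets this from the
classification of Zalesski\u{\i} and Sere\v{z}kin \cite{ZS}.  Arias-de-Reyna,
Dieulefait and Wiese \cite{ADW} give another proof, valid over all finite fields
of characteristic at least 5, by way of theorems of Dickson and Wagner.

The second step is to exclude the decomposition.  Hall shows that inertia above
$\ell$ fixes the summands, using Raynaud's theorem on the tame characters of
finite flat group schemes \cite{R} and Serre's rigidity of inertial tori, and he
then applies Hermite's theorem.  The extension to finitely generated fields in
\cite{AGP} relies on the same ingredients.  For semistable abelian varieties
over $\Q$, Anni, Lemos and Siksek \cite{ALS} replace the tori by a calculation
with eigenvalues, which still starts from Raynaud's theorem (see also
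\cite{AD}).  One can instead appeal, as Bisatt and Lombardo do \cite{BL}, to the
isogeny estimates of Masser and W\"ustholz \cite{MW}.  This is effective, but it
brings in transcendence theory.

We keep Hall's use of the theorems of Faltings and Hermite, and we carry out
both steps by hand.  For the first, we show that the directions of the
transvections in $G_\ell$ fill out $A_\ell$.  For the second, we interpolate a
character of $A_\ell$ along an inertia orbit by a polynomial with integral
coefficients.  Such a polynomial cannot take the value 1 very often, because
$\zeta_\ell-1$ has small valuation.  The argument needs no tame characters and
makes no distinction between tame and wild inertia.  It treats the good primes
above $\ell$ and away from $\ell$ together, and it does not use the semistable
reduction theorem.  Besides the two finiteness theorems, we quote only standard
facts: the description of inertia invariants by the N\'eron model, Cartier
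duality, and the generation of the symplectic group by transvections.

\subsection{Notation}

An assertion holds for $\ell\gg0$ if it holds for all primes $\ell$ beyond a
bound depending on the polarized variety $A/K$.  A subscript, as in
$\ell\gg_L0$, records any further dependence.  For a prime $\p$ of $K$, the
valuation $\ord_\p$ is normalized to have value group $\Z$.

\section{Proof of Main Theorem}\label{sec:proof}

Extending $K$ can only shrink $G_\ell$, so we may suppose that (T) holds with
$K'=K$.  Let $\ell$ be odd and prime to the degree of the polarization, and put
$V=A_\ell$ and $G=G_\ell$.  After a choice of generator of $\mu_\ell$, the Weil
pairing becomes a non-degenerate alternating form
$\pr{\,,}:V\times V\to\Z/\ell$.  It satisfies
$$ \pr{\gamma x,\gamma y}=m(\gamma)\pr{x,y}\qquad(\gamma\in G), $$
where $m$ is the cyclotomic character.  Thus $G\leq\GSp(V)$ and
$\mu_\ell\subset K(A_\ell)$.  We first show that $V$ is irreducible in a strong
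sense, and then use this to prove that $G$ contains every symplectic
transvection.

\begin{lemma}\label{lem:irr}
Let $L/K$ be finite.  If $\ell\gg_L0$, then $0$ and $V$ are the only
$\Gal(\Kbar/L)$-stable subspaces of $V$.
\end{lemma}

\begin{proof}
Suppose $W$ is another, and put $B=A/W$.  Composition with an isogeny $B\to A$
embeds $\Hom_L(A,B)$ in $\End_L(A)=\Z$, so this group is infinite cyclic.  The
quotient map $A\to B$ generates it, because its kernel $W$ contains the full
$n$-torsion of $A$ for no $n>1$.  Hence the isomorphism class of $B$ determines
$|W|$, and with it $\ell$.  By Faltings' theorem, the abelian varieties which
are $L$-isogenous to $A$ fall into finitely many $L$-isomorphism classes
(\cite{F}, \cite[Corollaire 2.8]{D}).  So only finitely many $\ell$ occur.
\end{proof}

\begin{lemma}\label{lem:few}
If $\ell\gg0$, then $0$ and $V$ are the only subspaces of $V$ having at most $g$
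translates under $G$.
\end{lemma}

\begin{proof}
Hermite's theorem says that $K$ has only finitely many extensions of bounded
degree which are unramified outside a given finite set of primes
\cite[III.2.13]{N}.  Let $L$ be the compositum of all extensions of degree at
most $g$ which are unramified at the primes of good reduction for $A$.  Then
$L/K$ is finite and independent of $\ell$.

Let $\ell>g[K:\Q]+1$, let $W$ have at most $g$ translates, and let $H\leq G$ be
its stabilizer.  For every prime $\p$ we have $g\cdot\ord_\p(\ell)<\ell-1$.  By
lemma~\ref{lem:rigid} of section~\ref{sec:rigid}, $H$ therefore contains every
inertia subgroup over a prime of good reduction.  Since $[G:H]\leq g$, the fixed
field of $H$ lies in $L$.  Thus $W$ is $\Gal(\Kbar/L)$-stable, and
lemma~\ref{lem:irr} applies.
\end{proof}

For $s\in V$ define $\tau_s\in\Sp(V)$ by $\tau_s(x)=x+\pr{x,s}s$.  Its powers
$\tau_s^c(x)=x+c\pr{x,s}s$ are the symplectic transvections in the direction
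$s$.  Put
$$ S=\{s\in V:\tau_s\in G\}. $$
We have $\tau_{as}=\tau_s^{a^2}$ and
$\tau_{\gamma s}=\gamma\tau_s^{m(\gamma)}\gamma^{-1}$, so $S$ is stable under
scalars and under $G$.  If $s,t\in S$ and $\pr{s,t}\neq0$, then the vectors
$\tau_t^c(s)\in S$ run through $s+(\Z/\ell)t$.  Hence
\begin{equation}\label{eq:plane}
s,t\in S\ \text{ and }\ \pr{s,t}\neq0
\quad\Longrightarrow\quad as+bt\in S\ \text{ for all }a,b\in\Z/\ell.
\end{equation}

\begin{lemma}\label{lem:trans}
If $\ell\gg0$, then $S$ contains a non-zero vector.
\end{lemma}

\begin{proof}
Let $\tilde A$ be the fiber given by (T), let $\p$ be the prime under it, and let
$I\leq G$ be an inertia subgroup over $\p$.  Take $\ell$ prime to $\p$ and to the
number of geometric components of $\tilde A$.  Reduction identifies $V^I$ with
the geometric $\ell$-torsion of $\tilde A$ \cite[Lemma 2]{ST}, which has
dimension $1+2(g-1)$.  So $V^I=s^\perp$ for some $s\neq0$, and we may choose
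$\gamma\neq1$ in $I$.  As $K(\mu_\ell)/K$ is unramified at $\p$, we have
$m(\gamma)=1$, and hence $\pr{\gamma x-x,y}=0$ for $x\in V$ and $y\in s^\perp$.
Thus $\gamma-1$ maps $V$ into $(\Z/\ell)s$ and kills $s^\perp$.  This means that
$\gamma=\tau_s^c$ with $c\neq0$ in $\Z/\ell$, so $\tau_s$ is a power of $\gamma$.
\end{proof}

For $s\in S$, let $W_s$ be the span of those $t\in S$ with $\pr{t,s}\neq0$.  Note
that $\gamma W_s=W_{\gamma s}$ for $\gamma\in G$.

\begin{lemma}\label{lem:fill}
If $s\in S$, $w\in W_s$ and $\pr{w,s}\neq0$, then $w\in S$.
\end{lemma}

\begin{proof}
The set $N=\{t\in S:\pr{t,s}=1\}$ spans $W_s$, and by \eqref{eq:plane} it is
stable under translation by multiples of $s$.  Let $t,u\in N$ and $a+b=1$.
Choose $c$ so that $\pr{t+cs,u}=\pr{t,u}-c$ is non-zero.  Then $a(t+cs)+bu\in N$
by \eqref{eq:plane}, and translating by $-acs$ gives $at+bu\in N$.  So $N$
contains the line through any two of its points.  Since $\ell>2$, it is an affine
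subspace.

Now scale $w$ so that $\pr{w,s}=1$, and write $w=\sum a_it_i$ with $t_i\in N$.
Pairing with $s$ gives $\sum a_i=1$, so $w\in N$.
\end{proof}

\begin{lemma}\label{lem:orth}
If $s,t\in S$ and $\pr{s,t}\neq0$, then $W_s=W_t$.  Any two of the spaces $W_s$
are equal or orthogonal.
\end{lemma}

\begin{proof}
Let $u\in S$ satisfy $\pr{u,t}\neq0$.  Both $u$ and $u+t$ lie in $S$, and they
are not both orthogonal to $s$, so one of them lies in $W_s$.  Since $t\in W_s$,
in either case $u\in W_s$.  Hence $W_t\leq W_s$, and equality follows by
symmetry.

If $W_s$ and $W_{s'}$ are not orthogonal, then there are $t,t'\in S$ with
$\pr{s,t}$, $\pr{t,t'}$ and $\pr{t',s'}$ all non-zero.  So
$W_s=W_t=W_{t'}=W_{s'}$.
\end{proof}

\begin{lemma}\label{lem:all}
If $\ell\gg0$, then $S=V$.
\end{lemma}

\begin{proof}
The span of $S$ is $G$-stable, so it is $V$ by lemmas~\ref{lem:few} and
\ref{lem:trans}.  Given $x\neq0$ in $V$, we can therefore find $s\in S$ with
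$\pr{x,s}\neq0$, and then $t\in S$ with $\pr{s,t}\neq0$.  The space $W_s=W_t$
contains the non-degenerate plane spanned by $s$ and $t$.  Thus each translate of
$W_s$ contains a non-degenerate plane, and distinct translates are orthogonal by
lemma~\ref{lem:orth}.  As $\dim V=2g$, there are at most $g$ translates.  Now
lemma~\ref{lem:few} gives $W_s=V$, and lemma~\ref{lem:fill} gives $x\in S$.
\end{proof}

The symplectic transvections generate $\Sp(V)$ \cite[Theorem 3.25]{A}, so
$\Sp(V)\leq G$ for $\ell\gg0$.  If moreover $\ell$ is unramified in $K$, then
$[K(\mu_\ell):K]=\ell-1$, and $m$ maps $G$ onto $(\Z/\ell)^\times$.  Hence
$G=\GSp(V)$, which proves theorem~\ref{thm}.

\medskip
{\scshape Remark:} Hypothesis (T) is needed only for lemma~\ref{lem:trans}.
Without it, the argument shows that for $\ell\gg0$ the group $G_\ell$ is all of
$\GSp_{2g}(\Z/\ell)$ as soon as it contains a non-trivial symplectic
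transvection.  As in \cite{H}, the bound on $\ell$ is not explicit, because we
use Faltings' theorem in its qualitative form.

\section{Rigidity of Subspaces}\label{sec:rigid}

Let $\p$ be a prime of good reduction for $A$, which may or may not divide
$\ell$.  Let $E$ be the completion of $K(A_\ell)$ at a prime over $\p$, let
$I\leq G$ be the inertia subgroup of that prime, and put $F=E^I$.  Fix a
uniformizer $\pi$ of $E$, and normalize the valuation $v$ of $E$ by $v(\pi)=1$.
The extension $E/F$ is totally ramified with group $I$, so $\OO_E=\OO_F[\pi]$
\cite[I, \S6]{S2}.  In particular, the elements $\sigma\pi$ with $\sigma\in I$
are distinct.  For $\zeta\neq1$ in $\mu_\ell$, the element $(\zeta-1)^{\ell-1}$
is a unit multiple of $\ell$, so
\begin{equation}\label{eq:val}
v(\zeta-1)=\frac{v(\ell)}{\ell-1}=\frac{|I|\cdot\ord_\p(\ell)}{\ell-1}.
\end{equation}

\begin{lemma}\label{lem:poly}
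Let $\chi:V\to\mu_\ell$ be a homomorphism and let $y\in V$.  There is a
polynomial $f\in\OO_E[X]$ such that $f(\sigma\pi)=\chi(\sigma y)$ for all
$\sigma\in I$.
\end{lemma}

\begin{proof}
By good reduction, $A$ extends to an abelian scheme over $\OO_F$.  Its
$\ell$-torsion is a finite flat commutative group scheme $\GG=\Spec R$ with
$\GG(\OO_E)=\GG(E)=V$.  Each $r\in R$ thus defines a function $V\to\OO_E$, and
$r(\sigma x)=\sigma(r(x))$ for $\sigma\in I$ and $x\in V$.

By Cartier duality, there is a finite $\OO_F$-scheme $\GG^D$ whose points in an
$\OO_F$-algebra $B$ are the homomorphisms $\GG_B\to(\Gm)_B$ \cite[\S3.8]{T}.
Since $\GG_E$ is constant, $\chi$ is an $E$-point of $\GG^D$.  Since $\GG^D$ is
finite, $\chi$ is an $\OO_E$-point, and so it is given by an element of
$\OO_E\otimes_{\OO_F}R$.  In other words, there are $c_i\in\OO_E$ and $r_i\in R$
such that $\chi(x)=\sum c_ir_i(x)$ for all $x\in V$.

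Write $r_i(y)=f_i(\pi)$ with $f_i\in\OO_F[X]$.  Then
$r_i(\sigma y)=f_i(\sigma\pi)$ for all $\sigma\in I$, and we may take
$f=\sum c_if_i$.
\end{proof}

The statement used in section~\ref{sec:proof} follows by counting the zeros of
$f-1$.

\begin{lemma}\label{lem:rigid}
Let $W\leq V$ be a subspace with exactly $n$ translates under $I$.  If
$n\cdot\ord_\p(\ell)<\ell-1$, then $n=1$.
\end{lemma}

\begin{proof}
Suppose $W'\neq W$ is a translate.  Choose $y\in W'$ outside $W$, and a
homomorphism $\chi:V\to\mu_\ell$ which is trivial on $W$ and has $\chi(y)\neq1$.
Let $f$ be the polynomial of lemma~\ref{lem:poly}.  The set
$Z=\{\sigma\in I:\sigma W'=W\}$ has $|I|/n$ elements, and
$f(\sigma\pi)=\chi(\sigma y)=1$ for each $\sigma\in Z$.  Dividing by a monic
polynomial preserves integrality, so
$$ f(X)-1=h(X)\prod_{\sigma\in Z}(X-\sigma\pi)
   \qquad\text{with } h\in\OO_E[X]. $$
Put $X=\pi$.  Every factor $\pi-\sigma\pi$ has valuation at least 1, so by
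\eqref{eq:val}
$$ \frac{|I|}{n}\;\leq\; v(\chi(y)-1)\;=\;\frac{|I|\cdot\ord_\p(\ell)}{\ell-1}. $$
This contradicts the hypothesis.
\end{proof}

\section{Acknowledgements}

The theorem is due to Hall, and so is the plan of combining a transvection with
the theorems of Faltings and Hermite.  Lemmas~\ref{lem:irr} and \ref{lem:trans}
are standard and have counterparts in \cite{H}, and our dimension count for $V^I$
is the one in \cite[\S1]{AGP}.  The conclusion of lemma~\ref{lem:few} also
follows from \cite{MW}, and the group theory in
lemmas~\ref{lem:fill}--\ref{lem:all} reproves the prime-field case of known
results \cite{ZS,ADW}.  Studying a group through the directions of its
transvections and the rule \eqref{eq:plane} is a classical method
\cite{Mc,BH,ADW}.  The polynomial division in lemma~\ref{lem:rigid} is modeled on
Tate's argument for the ramification groups of a quotient
\cite[IV, \S1, Proposition 3]{S2}.  We know of no earlier use of it, together
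with Cartier duality, as a substitute for Raynaud's theorem.

\begin{thebibliography}{ADW}

\bibitem[A]{A} E.~Artin, {\it Geometric Algebra}, Interscience, New York, 1957.

\bibitem[AD]{AD} S.~Anni, V.~Dokchitser, ``Constructing hyperelliptic curves with
surjective Galois representations,'' arXiv:1701.05915.

\bibitem[ADW]{ADW} S.~Arias-de-Reyna, L.~Dieulefait, G.~Wiese, ``Classification of
subgroups of symplectic groups over finite fields containing a transvection,''
arXiv:1405.1258.

\bibitem[AGP]{AGP} S.~Arias-de-Reyna, W.~Gajda, S.~Petersen, ``Big monodromy
theorem for abelian varieties over finitely generated fields,'' arXiv:1201.2335.

\bibitem[ALS]{ALS} S.~Anni, P.~Lemos, S.~Siksek, ``Residual representations of
semistable principally polarized abelian varieties,'' arXiv:1508.00211.

\bibitem[BH]{BH} R.~Brown, S.P.~Humphries, ``Orbits under symplectic
transvections I,'' Proc.~London Math.~Soc.~(3) 52 (1986), 517--531.

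\bibitem[BL]{BL} M.~Bisatt, D.~Lombardo, ``Explicit open image theorems for
abelian varieties with trivial endomorphism ring,'' arXiv:1508.01293.

\bibitem[D]{D} P.~Deligne, ``Preuve des conjectures de Tate et de Shafarevitch
(d'apr\`es G.~Faltings),'' Ast\'erisque 121--122 (1985), 25--41.

\bibitem[F]{F} G.~Faltings, ``Endlichkeitss\"atze f\"ur abelsche Variet\"aten
\"uber Zahlk\"orpern,'' Invent.~Math.~73 (1983), 349--366.

\bibitem[H]{H} C.~Hall, ``An open-image theorem for a general class of abelian
varieties,'' with an appendix by E.~Kowalski, Bull.~London Math.~Soc.~43 (2011),
703--711; arXiv:0803.1682.

\bibitem[M]{M} D.~Mumford, ``A note of Shimura's paper `Discontinuous groups and
abelian varieties','' Math.~Ann.~181 (1969), 345--351.

\bibitem[Mc]{Mc} J.~McLaughlin, ``Some groups generated by transvections,''
Arch.~Math.~18 (1967), 364--368.

\bibitem[MW]{MW} D.~Masser, G.~W\"ustholz, ``Isogeny estimates for abelian
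varieties, and finiteness theorems,'' Ann.~of Math.~137 (1993), 459--472.

\bibitem[N]{N} J.~Neukirch, {\it Algebraic Number Theory}, Springer, Berlin, 1999.

\bibitem[R]{R} M.~Raynaud, ``Sch\'emas en groupes de type $(p,\ldots,p)$,''
Bull.~Soc.~Math.~France 102 (1974), 241--280.

\bibitem[S1]{S1} J-P.~Serre, ``Propri\'et\'es galoisiennes des points d'ordre fini
des courbes elliptiques,'' Invent.~Math.~15 (1972), 259--331.

\bibitem[S2]{S2} J-P.~Serre, {\it Local Fields}, Graduate Texts in Mathematics 67,
Springer, New York, 1979.

\bibitem[S3]{S3} J-P.~Serre, Lettre \`a Marie-France Vign\'eras du 10/2/1986,
{\it Collected Papers}, Vol.~4, Springer, Berlin, 2000.

\bibitem[ST]{ST} J-P.~Serre, J.~Tate, ``Good reduction of abelian varieties,''
Ann.~of Math.~88 (1968), 492--517.

\bibitem[T]{T} J.~Tate, ``Finite flat group schemes,'' in {\it Modular Forms and
Fermat's Last Theorem}, Springer, New York, 1997, 121--154.

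\bibitem[ZS]{ZS} A.E.~Zalesski\u{\i}, V.N.~Sere\v{z}kin, ``Linear groups generated
by transvections,'' Math.~USSR Izvestija 10 (1976), 25--46.

\end{thebibliography}

\end{document}
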